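# A short proof of the small-noise flux asymptotics for tilted potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baryshnikov and Kvalheim determined the exponential rate of the stationary flux of a small-noise diffusion on a closed manifold. They gave a Morse-theoretic formula for tilted potentials and a spanning-tree formula for gradient-like drifts. We give a short proof of both theorems under the original hypotheses. We observe the stationary process at two fixed times, and round a primitive of the one-form so that its increment is nonnegative outside a negligible event. The only large deviation estimate we quote is the finite-time Freidlin–Wentzell estimate. We also correct the based-loop reformulation stated in the introduction of their paper.

## 1. Statements

Let $M$ be a closed connected Riemannian manifold. Let $b_\varepsilon$ be smooth vector fields converging uniformly, as $\varepsilon\to0$, to a $C^1$ field $b$. The diffusion with generator $b_\varepsilon+\varepsilon\Delta$ has a unique stationary law $\pi_\varepsilon=\rho_\varepsilon\,dx$. The *flux* of a closed $C^1$ one-form $\alpha$ is
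$$F_\varepsilon=\int_M\alpha(\rho_\varepsilon b_\varepsilon-\varepsilon\nabla\rho_\varepsilon)\,dx .$$
We say that the flux *has rate* $m$ if $F_\varepsilon>0$ for small $\varepsilon$ and $-\varepsilon\log F_\varepsilon\to m$.

The index of a hyperbolic zero of $b$ is the dimension of its unstable manifold. *Sinks* have index $0$ and *saddles* have index $1$. Write $Z$ for the set of zeros and $V$ for the set of sinks. We use two conditions on $b$.

- **(CR)** The chain recurrent set consists of finitely many hyperbolic zeros.
- **(MS)** All zeros are hyperbolic, every orbit converges to a zero, and all stable and unstable manifolds meet transversely.

Graphs may have loops and multiple edges. A directed edge $e$ runs from $e^-$ to $e^+$. Rooted spanning trees are directed toward the root.

### Tilted potentials

Suppose that $b=\alpha^\sharp$ satisfies (MS). The *Morse graph* has vertex set $V$, and its edges are the unstable manifolds of the saddles. Each edge has two orientations $e,\bar e$. The *gain* $g(e)$ is the integral of $-\alpha$ along $e$ from $e^-$ to the saddle.

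Suppose that a unique rooted spanning tree $\mathcal T_*$ minimizes the total gain, and call its root $v_*$. Let $h(v)$ be the integral of $-\alpha$ along the tree from $v_*$ to $v$. Put
$$h(e)=h(e^-)+g(e),\qquad h_*=\min\{h(e):h(e)\ne h(\bar e)\}.$$
Tree edges satisfy $h(e)=h(\bar e)$. For an edge of the Morse graph of a gradient field $-\nabla U$, let $U(e)$ be the value of $U$ at its saddle.

**Theorem A** ([BK, Theorem 4.10]). *Let $U\in C^2(M)$ be Morse–Smale with a unique global minimizer. Suppose that a unique spanning tree of its Morse graph minimizes $\sum U(e)$. Let $\alpha$ be closed, not exact, and sufficiently $C^1$-close to $-dU$. Then $b=\alpha^\sharp$ satisfies (MS), the tree $\mathcal T_*$ is unique, and for every family $b_\varepsilon\to b$ as above the flux has rate $h_*$.*

### Gradient-like drifts

The *action* of a path is $S(\phi)=\frac14\int|\dot\phi-b(\phi)|^2dt$, or $+\infty$ if $\phi$ is not absolutely continuous. Let $\Gamma$ be the directed graph on $V$ whose edges are the path-homotopy classes between sinks. The *cost* $Q^\circ(e)$ is the infimum of $S$ over paths in the class $e$ that meet $V$ only at their endpoints. Put $\alpha(e)=\int_e\alpha$. Both quantities extend additively to sets of edges.

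A *cycle-rooted spanning tree* (CRST) is a rooted spanning tree together with one edge leaving its root. It contains exactly one cycle. Let $c_0$ be the least cost of a rooted spanning tree of $\Gamma$. Let $c_\pm$ be the least cost of a CRST whose cycle $\mathcal C$ has $\pm\alpha(\mathcal C)>0$.

**Theorem B** ([BK, Theorem 5.7]). *Assume (CR), and let $\alpha$ be closed and not exact. Then these minima exist. If $c_+<c_-$, the flux has rate $c_+-c_0$.*

For exact $\alpha$, the sets defining $c_\pm$ are empty and the flux is zero.

### Previous work and what is new

Both theorems are due to Baryshnikov and Kvalheim, and theirs is the only proof I know in this generality. On the circle there is a classical explicit formula for the flux; see [R].

The proof in [BK, §§6–7 and Appendix A] first obtains Theorem B from an embedded Markov chain with infinitely many edges. This requires an ergodic theorem, homotopy-refined transition estimates, mean return times, and tail bounds for infinite sums over trees. Theorem A is then deduced using continuity of the quasipotential in the drift, convergence of minimizing trees, and intersection numbers.

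The proof below uses none of these steps. Its new ingredient is Proposition 3, which finds the sign and rate of the flux from a single increment of the stationary process. Applied with $\alpha=0$, the same proposition identifies the rate function of $\pi_\varepsilon$. We therefore need no long-time theorem of Freidlin–Wentzell theory. Theorem A is proved in §§2–4, independently of Theorem B, which is proved in §5.

Theorem 1.3 of [BK] restates $h_*$ using loops based at $v_*$. In §6 we show that this restatement is false in general and prove a corrected one.

Some ideas are borrowed. Identifying a subsequential rate function through balance equations across cuts is Puhalskii's method [Pu]; for the underlying notion of max-balance, see [RSS]. The representation in Lemma 2(d), the time-reversal identity (5), and the subsolution argument for (8) are familiar from [FW] and weak KAM theory; see also [GL]. We prove what we need of these.

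### Standard results used

We use Itô's formula, the local theory of hyperbolic zeros, general position, and the following four results.

**(FW)** [FW, Chapter 5, Theorem 3.2]. Fix $T,K,\delta>0$. For small $\varepsilon$, the following hold for every starting point $x$, with the uniform distance on $[0,T]$.

- If $\phi$ starts at $x$ and $S(\phi)\le K$, the diffusion is $\delta$-close to $\phi$ with probability at least $e^{-(S(\phi)+\delta)/\varepsilon}$.
- If $0\le k\le K$, the diffusion is $\delta$-close to some path from $x$ of action at most $k$, except with probability at most $e^{-(k-\delta)/\varepsilon}$.

**(LD)** [DZ, Lemma 4.1.23]. Since $M$ is compact, every sequence $\varepsilon\to0$ has a subsequence along which $\pi_\varepsilon$ satisfies a large deviation principle. Its rate function $W:M\to[0,\infty]$ is lower semicontinuous and has minimum $0$.

**(SS)** [Pa, PS]. A field sufficiently $C^1$-close to a Morse–Smale gradient field is Morse–Smale and topologically equivalent to it. In particular, it satisfies (MS) and (CR). By the stable manifold theorem, its zeros and Morse edges vary continuously with the field.

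**(MT)** The Markov chain tree theorem [PT], used only for Theorem B. On a finite strongly connected graph with positive rates $r(e)$, every stationary measure is proportional to $v\mapsto\sum_{\mathcal R}\prod_{e\in\mathcal R}r(e)$. The sum is over spanning trees rooted at $v$.

## 2. The action and the stationary process

Assume (CR). We lift everything to the universal cover $\tilde M$. *Invariant* means invariant under deck transformations, which act diagonally on pairs. Write $\tilde Z,\tilde V$ for the lifted zeros and sinks, and fix $a:\tilde M\to\mathbb R$ with $da=\alpha$.

For $x,y\in\tilde M$, let $Q(x,y)$ be the infimum of the action over paths of any duration from $x$ to $y$. It is invariant and satisfies the triangle inequality. Unit-speed geodesics give $Q(x,y)\le C\,d(x,y)$, so $Q$ is Lipschitz. In particular, $Q$ vanishes along orbits, including their limit points.

Let $b_0$ be a $C^1$ field on $M$, with flow $\Phi$ and $\Lambda=\|\nabla b_0\|_\infty$. Estimating the length of the curve $s\mapsto\Phi^{t-s}\phi(s)$ gives
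$$d(\phi(t),\Phi^t\phi(0))\le e^{\Lambda t}\Big(2\sqrt{tS(\phi)}+t\|b-b_0\|_\infty\Big).\tag{1}$$

**Lemma 1.**

(a) *Given $K,r>0$, there is $T_0$ such that a path of action at most $K$ spends total time at most $T_0$ at distance $\ge r$ from the zeros.*

(b) *The distance $d(x,y)$ is bounded on each set $\{Q\le K\}$.*

(c) *For each $x\in\tilde M$ there is $q\in\tilde V$ with $Q(x,q)=0$.*

*Proof.* (a) A point $x\in M\setminus Z$ is not chain recurrent. So for some $\delta,\tau>0$, no chain of orbit segments of durations $\ge\tau$, with jumps of size $\le\delta$, leads from $x$ to itself.

A path of duration at least $\tau$ can be cut into pieces with durations in $[\tau,2\tau]$. If its action were small enough and both endpoints were close enough to $x$, then (1) with $b_0=b$ would give such a chain. Thus paths of sufficiently small action spend time at most $\tau$ in some neighbourhood of $x$. Cover $\{d(\cdot,Z)\ge r\}$ by finitely many such neighbourhoods, and cut the given path into boundedly many pieces of sufficiently small action.

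(b) Choose $r$ so that the $2r$-balls about the points of $\tilde Z$ are disjoint. By (a) and Cauchy–Schwarz, a path of action at most $K+1$ has bounded length outside the $r$-balls. Passing from one $r$-ball to another uses length at least $2r$. The path therefore meets boundedly many of them, and has bounded diameter.

(c) Every orbit converges to a zero, because its limit set in $M$ is connected and chain recurrent. Stable manifolds of non-sinks have measure zero. Hence there are $x_n\to x$ and sinks $q_n$ with $Q(x_n,q_n)=0$. By (b), some sink occurs infinitely often. ∎

By (b), only finitely many pairs of zeros, up to deck transformations, have $Q$ below any given bound. We use this to see that the minima below are attained.

From now on, $\varepsilon\to0$ along a sequence as in (LD). This suffices, since the rates in Theorems A and B do not depend on the sequence. Let $X$ be a lift of the stationary diffusion. The estimates (FW) hold on $\tilde M$, because uniformly close paths from the same point have close lifts. Define
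$$\ell(x,y)=W(x)+Q(x,y),\qquad \ell_Z(x,y)=W(x)+Q_Z(x,y),$$
where $Q_Z(x,y)=\min_{z\in\tilde Z}\big(Q(x,z)+Q(z,y)\big)$. Note that $\ell\le\ell_Z$.

**Lemma 2.**

(a) *$W(y)\le\ell(x,y)$ for all $x,y$. In particular, $W$ is finite and Lipschitz.*

(b) *Let $p,q\in\tilde Z$, let $O$ be an invariant neighbourhood of $(p,q)$, and let $\gamma>0$. For each sufficiently large $T$, and then for small $\varepsilon$,*
$$\mathbb P\big((X_0,X_T)\in O\big)\ge e^{-(\ell(p,q)+\gamma)/\varepsilon}.$$

(c) *Let $c\ge0$ and $\gamma>0$. For each sufficiently large $T$, and then for small $\varepsilon$,*
$$\mathbb P\big(\ell_Z(X_0,X_T)\ge c\big)\le e^{-(c-\gamma)/\varepsilon}.$$

(d) *$W(y)=\min_{z\in\tilde Z}\ell(z,y)$.*

*Proof.* Let $\phi$ go from $x$ to $y$ in time $T$ with finite action. From a point within distance $r$ of $x$, follow a unit-speed geodesic to $x$, then follow $\phi$, stopping at total time $T$. This path has action at most $S(\phi)+Cr$, and its endpoint tends to $y$ as $r\to0$. The lower bounds in (FW) and (LD) give
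$$\liminf\varepsilon\log\mathbb P\big((X_0,X_T)\in O\big)\ge-W(x)-S(\phi)$$
for every invariant neighbourhood $O$ of $(x,y)$.

The projection of $X_T$ has law $\pi_\varepsilon$. The upper bound in (LD), on closed balls shrinking to $y$, now gives (a). Part (b) follows as well, since a path can wait at a zero at no cost.

For (c), fix $\delta$ small compared with $\gamma$. By Lemma 1(a), when $T$ is large, every path of duration $T$ and action at most $c$ passes within $\delta$ of a zero. If $X$ is $\delta$-close to such a path $\phi$ from $x$, then $Q_Z(x,X_T)\le S(\phi)+3C\delta$. So (FW) gives
$$\mathbb P_x\big(Q_Z(x,X_T)\ge k\big)\le e^{-(k-\gamma)/\varepsilon}\qquad\text{for all }x\text{ and all }k\le c.$$
Split $M$ into the finitely many sets $\{j\gamma\le W<(j+1)\gamma\}$. By (LD), the $j$th has mass at most $e^{-(j-1)\gamma/\varepsilon}$. Taking $k=c-(j+1)\gamma$ shows that it contributes at most $e^{-(c-3\gamma)/\varepsilon}$. Since $\gamma$ is arbitrary, (c) follows.

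For (d), call the right side $W'(y)$. It is continuous and invariant, and (a) gives $W(y)\le W'(y)\le\ell_Z(x,y)$. By (c) and stationarity, $\limsup\varepsilon\log\pi_\varepsilon(W'>c)\le-c$. The lower bound in (LD) forces $W\ge c$ on the open set $\{W'>c\}$. Hence $W\ge W'$. ∎

## 3. The flux criterion

**Proposition 3.** *Let $P$ be $\tilde Z$ or $\tilde V$, and suppose that*
$$W(x)=\min_{p\in P}\ell(p,x)\quad\text{for all }x.\tag{2}$$
*Let $\sigma:P\to\mathbb R$ be nonconstant, with $\sigma-a$ invariant. Put*
$$m_+=\min_{\sigma(q)>\sigma(p)}\ell(p,q),\qquad m_-=\min_{\sigma(q)<\sigma(p)}\ell(p,q).$$
*If $m_+<m_-$, the flux has rate $m_+$.*

*Proof.* Write $m=m_+$. Choose $\kappa>0$ so that $2\kappa$ is smaller than $m_--m$ and than every positive value of $Q$ on $\tilde Z\times\tilde Z$. Define
$$\hat\sigma(x)=\min\{\sigma(q):q\in P,\ Q(x,q)\le\kappa\}.$$
By Lemma 1, this is a minimum over a nonempty finite set of points within bounded distance of $x$. Thus $\hat\sigma-a$ is bounded, Borel and invariant.

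*Step 1. Let $p\in P$. If $\ell(p,x)\le m+\kappa$, then $\hat\sigma(x)\ge\sigma(p)$. Equality holds if $\ell(p,x)<m$.*

Every $q$ in the definition of $\hat\sigma(x)$ has $\ell(p,q)\le m+2\kappa<m_-$, so $\sigma(q)\ge\sigma(p)$. If $\ell(p,x)<m$, take a sink $q$ with $Q(x,q)=0$. Then $\ell(p,q)<m$, so $\sigma(q)\le\sigma(p)$.

*Step 2. If $\ell_Z(x,y)\le m+\kappa$, then $\hat\sigma(y)\ge\hat\sigma(x)$. Equality holds if $\ell_Z(x,y)<m$.*

Suppose first that $W(x)<m$. By (2), choose $p\in P$ with $\ell(p,x)=W(x)$. Then $\hat\sigma(x)=\sigma(p)$ and $\ell(p,y)\le\ell_Z(x,y)$. Both assertions follow from Step 1.

If $W(x)\ge m$, only the inequality needs proof. Some zero $z$ has $Q(x,z)+Q(z,y)\le\kappa$. If $q\in P$ and $Q(y,q)\le\kappa$, then $Q(z,q)\le2\kappa$. Hence $Q(z,q)=0$, and so $Q(x,q)\le\kappa$. Every $q$ in the minimum defining $\hat\sigma(y)$ therefore also occurs in the one defining $\hat\sigma(x)$.

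*Step 3. Expectations.* Put $\xi=\hat\sigma(X_T)-\hat\sigma(X_0)$. Stationarity, Itô's formula and integration by parts give
$$\mathbb E\xi=\mathbb E[a(X_T)-a(X_0)]=T\int_M\big(\alpha(b_\varepsilon)+\varepsilon\operatorname{div}\alpha^\sharp\big)\rho_\varepsilon\,dx=TF_\varepsilon .$$
For fixed $T$, the variable $\xi$ is a bounded term plus a martingale increment with bounded quadratic variation. So each of its moments is bounded as $\varepsilon\to0$.

Fix $0<\gamma<\kappa/3$ and take $T$ large. Lemma 2(c) and Hölder's inequality, with a sufficiently high moment, give
$$\mathbb E\big[|\xi|;\ \ell_Z(X_0,X_T)\ge c\big]\le e^{-(c-2\gamma)/\varepsilon}\qquad\text{for }c=m\text{ and }c=m+\kappa.\tag{3}$$

Choose $p,q$ attaining $m_+$. For $x$ near $p$ we have $Q(x,p)\le\kappa$, so $\hat\sigma(x)\le\sigma(p)$. For $y$ near $q$ we have $\ell(q,y)\le W(q)+\kappa\le m+\kappa$, so $\hat\sigma(y)\ge\sigma(q)$ by Step 1. Combining this with Lemma 2(b), Step 2 and (3), we obtain
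$$\big(\sigma(q)-\sigma(p)\big)e^{-(m+\gamma)/\varepsilon}-e^{-(m+\kappa-2\gamma)/\varepsilon}\ \le\ TF_\varepsilon\ \le\ e^{-(m-2\gamma)/\varepsilon}.$$
The first term on the left dominates the second, and $\gamma$ is arbitrary. ∎

The role of $\kappa$ is to move the jump of $\hat\sigma$ slightly downstream of a saddle. At the saddle, crossings in the two directions have the same exponential order. Downstream, a backward crossing costs extra action.

Call an invariant function $w:P\to\mathbb R$ *balanced* if, for every nonempty proper invariant subset $A\subset P$,
$$\min_{p\in A,\ q\in P\setminus A}\big(w(p)+Q(p,q)\big)=\min_{p\in P\setminus A,\ q\in A}\big(w(p)+Q(p,q)\big).\tag{4}$$

**Corollary 4.** *Equation (2) holds with $P=\tilde V$. The restriction of $W$ to $\tilde V$ is the unique balanced function there with minimum $0$.*

*Proof.* Whenever (2) holds, $W$ is balanced on $P$. Otherwise Proposition 3, with $\alpha=0$ and $\sigma=\pm1_A$, would make the zero flux positive. By Lemma 2(d), this applies to $P=\tilde Z$.

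Let $A$ be the set of zeros $z$ with $W(z)=\min_{p\in\tilde V}\ell(p,z)$. It contains $\tilde V$. Suppose that $A\ne\tilde Z$. By Lemma 1(c), the right side of (4), for $w=W$, is at most $\min_{\tilde Z\setminus A}W$. So there are zeros $z\in A$ and $z'\notin A$ with $\ell(z,z')\le W(z')$. A sink $p$ with $\ell(p,z)=W(z)$ then has $\ell(p,z')\le W(z')$, which puts $z'$ in $A$. This contradiction shows that $A=\tilde Z$. Lemma 2(d) now gives (2) for $\tilde V$. Hence $W$ is balanced on $\tilde V$ and has minimum $0$ there.

Let $w$ be another balanced function on $\tilde V$, and let $A$ be the set where $W-w$ takes its minimum value $k$. Suppose that $A\ne\tilde V$. Replacing $w$ by $W$ adds exactly $k$ to the left side of (4), and more than $k$ to the right side. This is impossible, so $W-w$ is constant. ∎

## 4. Proof of Theorem A

By (SS), $b=\alpha^\sharp$ satisfies (MS) and (CR), and its Morse graph is identified with that of $-\nabla U$. In this section, $o(1)$ refers to the limit $\alpha\to-dU$ in $C^1$.

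Normalize $\min U=0$, and let $\mathcal T$ be the spanning tree minimizing $\sum U(e)$. A spanning tree $\mathcal R$ rooted at $v$ has total gain
$$\sum_{e\in\mathcal R}U(e)+U(v)-\sum_{v'\in V}U(v')+o(1).$$
Thus the unique minimizer $\mathcal T_*$ is $\mathcal T$, rooted at the continuation of the global minimizer of $U$. Moreover,
$$h(v)=U(v)+o(1),\qquad h(e)=U(e)+o(1),\qquad \min_Vh=h(v_*)=0.$$

### Time reversal and saddles

Put $f=-a$, so that $b=-\nabla f$ on $\tilde M$. Expanding the square in the action shows that a path from $x$ to $y$ has action $f(y)-f(x)$ more than its time reversal. Therefore
$$Q(x,y)=Q(y,x)+f(y)-f(x).\tag{5}$$
If a lifted edge $e$ runs from $p$ through the saddle $z$ to $q$, then $Q(z,p)=Q(z,q)=0$. Hence
$$Q(p,q)\le Q(p,z)=g(e).\tag{6}$$

The closure of a lifted edge is asymptotically stable, and nearby orbits converge to one of the zeros it contains. Indeed, an orbit starting near the saddle either converges to it or leaves close to one of its two unstable branches. An orbit starting near a branch follows it into the basin of its limit, which is a sink by transversality.

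**Lemma 5.** *Let $A\subset\tilde V$ be any subset, with $p\in A$ and $q\in\tilde V\setminus A$. Some lifted edge from $A$ to its complement has a saddle $z$ with $Q(p,z)\le Q(p,q)$.*

*Proof.* Let $O_A$ be the set of points flowing to a sink in $A$, or to a saddle whose edge has both ends in $A$. By the stability just noted, $O_A$ and $O_{\tilde V\setminus A}$ are disjoint open sets.

Take a path from $p$ to $q$ of action less than $Q(p,q)+\delta$. By general position, some $\delta$-close path with the same endpoints misses all stable manifolds of codimension at least $2$. Being connected, it contains a point $x$ in neither open set. This point flows to the saddle $z$ of an edge from $A$ to its complement. Thus
$$Q(p,z)\le Q(p,x)\le Q(p,q)+(1+C)\delta.$$
By Lemma 1(b), only finitely many saddles can occur as $\delta\to0$. ∎

### Identifying $W$

We first show that, uniformly in $x,y\in\tilde M$,
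$$Q(x,y)\ge U(y)-U(x)-o(1).\tag{7}$$
Given $\eta>0$, choose a $C^1$ function $\chi$ with $0\le\chi'<1$, with $\chi'=0$ near the critical values of $U$, and with $|\chi(t)-t|\le\eta$ on the range of $U$. For $\psi=\chi\circ U$,
$$|\nabla\psi|^2+\langle b,\nabla\psi\rangle=\chi'(U)\Big((\chi'(U)-1)|\nabla U|^2+\langle b+\nabla U,\nabla U\rangle\Big).$$
This is nonpositive once $\|b+\nabla U\|_\infty$ is small, because $(1-\chi'(U))|\nabla U|$ is bounded away from zero on the support of $\chi'(U)$. Along any path,
$$\tfrac14|\dot\phi-b|^2\ge\langle\nabla\psi,\dot\phi-b\rangle-|\nabla\psi|^2\ge\tfrac{d}{dt}\psi(\phi).$$
Integration proves (7), with error at most $2\eta$. In particular, for every sink $p$ and every point $y$,
$$h(p)+Q(p,y)\ge U(y)-o(1).\tag{8}$$
At the saddles of tree edges, the error can be removed.

**Lemma 6.** *Let $\alpha$ be sufficiently close to $-dU$. If $z$ is the saddle of a lift of $e\in\mathcal T$, then $h(p)+Q(p,z)\ge h(e)$ for every $p\in\tilde V$.*

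*Proof.* If $p$ is an end of the lifted edge, this follows from (6) and $h(e)=h(\bar e)$.

Let $I$ be the closure of the corresponding lifted edge of $-\nabla U$. Fix a bounded open neighbourhood $N$ of $I$ whose closure contains no other sink. By asymptotic stability, there are a compact neighbourhood $N_1$ of $I$ and a time $\tau$ such that the flow of $-\nabla U$ keeps $N_1$ inside $N$ and maps it into $\operatorname{int}N_1$ at time $\tau$.

Apply (1), with $b_0=-\nabla U$, on successive intervals of length $\tau$. It gives $\kappa>0$ such that, for all $\alpha$ close to $-dU$, paths from $N_1$ of action at most $\kappa$ stay in $N$. Thus $Q(z,y)\ge\kappa$ for $y\in\partial N$.

If $p$ is not an end of the edge, every path from $p$ to $z$ meets some $y\in\partial N$. Since $N$ is bounded, $f(z)-f(y)=U(z)-U(y)+o(1)$. By (8) and (5),
$$h(p)+Q(p,y)+Q(y,z)\ge U(y)+\kappa+U(z)-U(y)-o(1)=h(e)+\kappa-o(1).$$
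This suffices, since $\mathcal T$ has finitely many edges. ∎

**Lemma 7.** *For $\alpha$ sufficiently close to $-dU$, we have $W=h$ on $V$.*

*Proof.* Let $A\subset\tilde V$ be nonempty, proper and invariant, so that it defines a cut of the Morse graph. Let $k$ be the least height of a tree edge crossing this cut. We claim that
$$\min_{p\in A,\ q\notin A}\big(h(p)+Q(p,q)\big)=k.$$
By (6), the minimum is at most $k$. If it were smaller, Lemma 5 would give a crossing edge $e$ whose saddle satisfies $h(p)+Q(p,z)<k$.

By (8), $U(e)\le U(e')+o(1)$ for every crossing tree edge $e'$. There are only finitely many such values, so $U(e)\le U(e')$ when $\alpha$ is close enough to $-dU$. If $e\notin\mathcal T$, the tree path joining its ends contains such an edge $e'$. Exchanging $e'$ for $e$ would contradict the uniqueness of the minimal tree. So $e\in\mathcal T$, and Lemma 6 gives $h(p)+Q(p,z)\ge h(e)\ge k$. This contradiction proves the claim.

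The number $k$ is the same for $A$ and its complement. Hence $h$ is balanced, and Corollary 4 applies. ∎

### The flux

Apply Proposition 3 with $P=\tilde V$ and $\sigma=h-f$. This function is nonconstant because $\alpha$ is not exact. By (5) and Lemma 7,
$$\ell(q,p)-\ell(p,q)=\sigma(q)-\sigma(p).$$
Reversing a pair that attains $m_-$ therefore shows that $m_+<m_-$. So the flux has rate $m_+$.

For a lifted edge $e$ from $p$ through $z$ to $q$,
$$h(e)=f(z)+\sigma(p),\qquad h(\bar e)=f(z)+\sigma(q).\tag{9}$$
An edge attaining $h_*$ has $h(e)<h(\bar e)$, and so $\sigma(p)<\sigma(q)$. By (6), $m_+\le h_*$.

Conversely, let $(p,q)$ attain $m_+$, and apply Lemma 5 to $A=\{\sigma=\sigma(p)\}$. By (9), the resulting edge has $h(e)\ne h(\bar e)$. Using (5),
$$h_*\le h(e)=f(z)+\sigma(p)=h(p)+f(z)-f(p)\le h(p)+Q(p,z)\le\ell(p,q)=m_+.$$
This proves Theorem A. ∎

## 5. Proof of Theorem B

Edges of $\Gamma$ are the deck orbits of pairs in $\tilde V$. Discard those of infinite cost. Since $Q^\circ\ge Q$, only finitely many edges have cost below any given bound.

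**Step 1. Replacing $Q$ by $Q^\circ$.** Take a path between distinct $p,q\in\tilde V$. Set $p_0=p$, and let $p_{i+1}$ be the first sink visited after the last visit to $p_i$. This gives distinct sinks $p_0,\dots,p_n=q$ for which $\sum Q^\circ(p_i,p_{i+1})$ is at most the action of the path. By Lemma 1(b), nearly optimal paths give only finitely many such sequences. So one sequence satisfies
$$\sum_iQ^\circ(p_i,p_{i+1})\le Q(p,q).$$

It follows that $\Gamma$ is strongly connected. Taking $q$ to be a suitable translate of $p$, and splitting the resulting closed walk into cycles, gives cycles with either sign of $\alpha$. Each cycle extends to a CRST. Thus $c_0$ and $c_\pm$ exist.

By Lemma 2(a), every step of the sequence has $W(p_i)+Q^\circ(p_i,p_{i+1})\le\ell(p,q)$. Hence, for any $\sigma$, the numbers $m_\pm$ are unchanged when $Q$ is replaced by $Q^\circ$. In particular, $W$ is balanced for $Q^\circ$. The uniqueness argument of Corollary 4 applies verbatim to this cost.

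**Step 2. Identifying $W$.** Let $c_0+w(v)$ be the least cost of a spanning tree rooted at $v$. Define the *level* of an edge by $\lambda(e)=w(e^-)+Q^\circ(e)$.

A CRST whose cycle contains $e$ is the same thing as $e$ together with a spanning tree rooted at $e^-$. So $c_0+\lambda(e)$ is the least cost of such a CRST. With $m=c_+-c_0$, this has two consequences.

(i) Every edge $e$ lies on a cycle with all levels at most $\lambda(e)$.

(ii) Some cycle with $\alpha>0$ has all levels at most $m$.

A cycle that leaves a set must re-enter it, so (i) shows that $w$ is balanced for $Q^\circ$. Since $\min w=0$, we have $W=w$ on $V$.

**Step 3. Cycles of low level.** *A cycle $\mathcal C$ with all levels $\le m$ has $\alpha(\mathcal C)\ge0$. If all its levels are $<m$, then $\alpha(\mathcal C)=0$.*

Restrict to a finite subgraph containing all edges of level at most $m$, an optimal tree for every root, and a CRST attaining $c_+$. Let $\theta\downarrow0$ be an auxiliary parameter. Write $\asymp$ for equality up to factors bounded between positive constants.

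A *circulation* is a function on edges whose inflow and outflow agree at every vertex. Call a family of circulations $\mu$ *admissible* if $\mu(e)\asymp\theta^{\lambda(e)}$ for every $e$. By Step 2, one example is
$$\mu_0=\sum_E\theta^{Q^\circ(E)-c_0}\,1_{\operatorname{cycle}(E)},$$
where $E$ runs over the CRSTs of the subgraph.

For any admissible $\mu$, the rates $r(e)=\mu(e)\theta^{-w(e^-)}\asymp\theta^{Q^\circ(e)}$ have stationary measure $\theta^{w}$. By (MT) and $c_+<c_-$,
$$\langle\mu,\alpha\rangle:=\sum_e\mu(e)\alpha(e)\ \asymp\ \theta^{-c_0}\sum_E\alpha(\operatorname{cycle}(E))\prod_{e\in E}r(e)\ \asymp\ \theta^m.\tag{10}$$

Suppose that $\mathcal C$ violates one of the two assertions, and put
$$\mu=\mu_0-\frac{\langle\mu_0,\alpha\rangle}{\alpha(\mathcal C)}\,1_{\mathcal C}.$$
The added term has size $\asymp\theta^m$. In the first case it is positive and $O(\theta^{\lambda(e)})$ on each edge of $\mathcal C$. In the second it is $o(\theta^{\lambda(e)})$. Either way, $\mu$ is admissible and $\langle\mu,\alpha\rangle=0$, contradicting (10).

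**Step 4. Choosing $\sigma$.** Let $u(v)$ be the minimum of $\alpha$ over walks from $v$, possibly empty, that use only edges of level at most $m$. This minimum exists because those edges form a finite graph without negative cycles.

On each such edge, $u(e^-)\le\alpha(e)+u(e^+)$. So $\sigma=a+u$ is nondecreasing along it, and $m_->m$. By (ii), $m_+\le m$.

If $\lambda(e)<m$, then (i) and Step 3 place $e$ on a cycle along which the increments of $\sigma$ are nonnegative and sum to zero. The increment along $e$ is therefore zero. Thus $m_+=m<m_-$, and Proposition 3 proves Theorem B. ∎

## 6. The formulation by loops

In the setting of Theorem A, define for each sink $v$
$$H(v)=\inf\Big\{\max_t\int_{\phi|_{[0,t]}}(-\alpha)\ :\ \phi\text{ is a loop based at }v,\ \int_\phi\alpha>0\Big\}.$$
Theorem 1.3 of [BK] considers $\alpha=-dU+\eta\beta$, with $\beta$ closed and not exact and $\eta>0$ small. It assumes distinct saddle values, which implies that the minimal spanning tree is unique. It asserts that the rate is $H(v_*)$. The correct formula must allow every base point.

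**Proposition 8.** *Under the hypotheses of Theorem A, $h_*=\min_{v\in V}\big(h(v)+H(v)\big)$.*

*Proof.* Let $\sigma=h-f$. A loop in the definition of $H(v)$ lifts to a path from $p$ to a translate $q$ with $\sigma(q)>\sigma(p)$. Apply the proof of Lemma 5 to this path, with $A=\{\sigma=\sigma(p)\}$. It gives points arbitrarily near the path that flow to saddles $z$ of edges leaving $A$. By (9), $f(z)\ge h_*-\sigma(p)$. Since $f$ decreases along the flow, $H(v)\ge h_*-\sigma(p)-f(p)=h_*-h(v)$.

Conversely, take $e$ with $h(e)=h_*<h(\bar e)$. Follow $e$ and return to $e^-$ along the tree. This loop has $\int\alpha=h(\bar e)-h(e)>0$. Each tree edge $e'$ on it has $U(e')<U(e)$, by uniqueness of the minimal tree. Hence $h(e')<h_*$ when $\alpha$ is close to $-dU$. By (9), the maximum of $f$ on the lifted loop occurs at the saddle of $e$. Therefore $H(e^-)\le h_*-h(e^-)$. ∎

**The minimum need not occur at $v_*$.** On the flat two-torus, take $\beta=dx$, a closed disc $D$, and a horizontal circle disjoint from $D$. Choose a smooth $U_0\ge0$ that vanishes at the centre of $D$, equals $3$ on $\partial D$, is at least $1$ outside $D$, and equals $1$ on the circle. Take $U$ within $0.1$ of $U_0$ that satisfies the generic hypotheses above.

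Then $v_*\in D$, and every loop at $v_*$ with $\int dx>0$ must reach $\partial D$. So $H(v_*)\ge2.8-o(1)$ as $\eta\to0$.

Now let $v$ be the continuation of a minimum point of $U$ in the component of $\{U<1.2\}$ containing the circle. A loop in that component gives
$$h(v)+H(v)\le1.2-\min U+o(1)\le1.3+o(1).$$
The rate is therefore strictly smaller than $H(v_*)$.

The discrepancy arises in [BK, Lemma 4.17]: the tree path from $v_*$ to a cycle can be higher than the cycle itself. Theorems A and B are unaffected. So is the negative-resistance example of [BK, §2], which has only one sink.
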